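\documentclass[aps,pre,twocolumn,amsfonts,amssymb,amsmath,floatfix]{revtex4-1}

\newcommand{\de}{\delta}
\newcommand{\dd}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\nn}{\nonumber}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Variational principle for non-linear wave fronts\\
beyond the linear velocity-curvature relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wave fronts in dissipative media form a gradient system as long as their speed is linear in their curvature. We determine how far this variational principle extends when corrections due to the front thickness are kept. In the plane it holds to all orders, and the potential still consists of a volume and a surface term. In three or more dimensions it always holds to third order, and it holds to fourth order if and only if one explicit combination of the coefficients vanishes. Otherwise, a triply periodic front propels itself through the medium, which excludes even non-local potentials. Finally, we give a two-component reaction-diffusion system whose curvature expansion is of the latter type.
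\end{abstract}

\maketitle

\textit{Introduction. }
Flames \cite{Zeldovich:1938}, chemical waves \cite{Zhabotinsky:1973}, domain walls in alloys \cite{Allen:1979} and the electrical waves that trigger the heart beat are all thin layers traveling through a dissipative medium. The equations for such a medium often have no potential. On large scales, however, the layer obeys a simple geometric law \cite{Keener:1986}. Its normal speed $c$ and its total curvature $K$ are related by
\begin{align}
 c = c_0 - \gamma K, \label{cK1}
\end{align}
where $c_0$ is the plane wave speed and $\gamma>0$ the surface tension. Dierckx and Verschelde \cite{Dierckx:2015} showed that in any dimension $N$ this motion is the steepest descent of
\begin{align}
 F = -c_0 V + \gamma S, \label{F1}
\end{align}
with $V$ the volume behind the front and $S$ its area. For $c_0=0$, this is the classical gradient structure of mean curvature flow.

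Relation \eqref{cK1} is only the start of an expansion in the front thickness. Corrections to it have been studied for reaction-diffusion waves \cite{Dierckx:2011}, for Ginzburg-Landau interfaces \cite{Arodz:2000} and for interfaces out of equilibrium \cite{Gomila:2001,Sarfati:2026}. Conversely, potentials that depend on curvature have been used to generate such corrections \cite{Marsili:1996}. To our knowledge, it has not been established at which order the fronts of a general medium cease to be variational.

To pose this question, we write a gradient system as
\begin{align}
 c = - M \frac{\de F}{\de \xi}, \label{gradsys}
\end{align}
where $\xi$ is the normal displacement of the front and the mobility $M$ is a symmetric positive operator. Both refer to the inner product $\int \phi\psi\, dS$. The mobility is needed: for $M=1$ the linearization of $c$ must be symmetric, and a correction proportional to $K^2$ already violates this. In finite dimensions, a strict Lyapunov function can be completed by a mobility away from equilibria \cite{Barta:2012}, and Brooks and Maas found when this is possible at non-degenerate equilibria \cite{Brooks:2022}. These results take the potential as given, and they do not address whether $M$ is local.

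In this Letter, we find the order at which the variational principle can first fail, and the exact condition under which it does. We consider smooth closed fronts that bound a region of a homogeneous isotropic medium, which is either $\mathbb{R}^N$ or a flat torus. A front has outward normal $\vec n$, metric $h_{AB}$, covariant derivative $\DD_A$ and curvature tensor $K_{AB}$, taken positive on a sphere. The elementary symmetric functions of the principal curvatures are $\s_0=1$, $\s_1=K$, $\s_2,\ldots$, with $\s_k=0$ for $k\geq N$. For $N=3$, $\s_2$ is the Gaussian curvature.

By a local scalar we mean a linear combination of complete contractions of $K_{AB}$ and its covariant derivatives. The weight of a contraction counts its curvature factors plus its derivatives. If $\eps$ is the ratio of the front thickness to the scale of observation, the general local law that respects translations, rotations and reflections is the formal series
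\begin{align}
 c = c_0-\gamma K + \eps c_2 + \eps^2 c_3 + \eps^3 c_4 + \cdots, \label{law}
\end{align}
with $c_k$ a local scalar of weight at most $k$. We treat $c_0$ and $\gamma K$ as comparable, and allow $c_0=0$. This is the delicate regime, since if $c_0$ dominates, then $c/(c_0-\gamma K)$ is itself a mobility for \eqref{F1}.

The scalars of low weight are easily listed. Those without derivatives are polynomials in the $\s_k$. The number of derivatives is even, so up to weight four the others have two derivatives and at most two curvature factors. By the Gauss and Codazzi equations they reduce to $\DD^2K$, $K\DD^2K$, $|\DD K|^2$, $K^{AB}\DD_A\DD_BK$ and $|\DD_AK_{BC}|^2$. Simons' identity \cite{Simons:1968} trades the last one for $\DD^2\s_2$. Hence
\begin{align}
 c_2 &= \alpha_1\s_2+\alpha_2K^2+\cdots, \nn\\
 c_3 &= b_1K\s_2+b_2\DD^2K+\cdots, \label{coef}\\
 c_4 &= d_1\s_2^2+d_2\DD^2\s_2+\cdots. \nn
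\end{align}
The dots contain terms of lower weight, together with $\s_3$ and $K^3$ in $c_3$, and with
\begin{gather}
 \s_4,\quad K\s_3,\quad K^2\s_2,\quad K^4, \nn\\
 K\DD^2K,\quad |\DD K|^2,\quad K^{AB}\DD_A\DD_BK \label{list}
\end{gather}
in $c_4$. All coefficients are arbitrary real numbers.

We call \eqref{law} a gradient system to order $m$ if \eqref{gradsys} holds on all fronts up to $O(\eps^m)$, i.e., up to and including $c_m$. Here $F$ is a series whose terms are multiples of $V$ and integrals of local scalars, and $M=1+\eps M_1+\eps^2M_2+\cdots$ is a series of symmetric differential operators with local coefficients.

\textit{Theorem. }
For every law \eqref{law} with $\gamma>0$, the following holds.

(a) For $N=2$, the law is a gradient system to all orders, with potential
\begin{align}
 F=-f_0V+\gamma S, \qquad f_0=c_0+O(\eps). \label{F2}
\end{align}

(b) For $N\geq3$, the law is a gradient system to third order, with potential
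\begin{align}
 F=-f_0V+\gamma S+\int \left(\eps f_1K+\eps^2f_2\s_2\right)dS, \label{F3}
\end{align}
for constants $f_j(\eps)$ with $f_0(0)=c_0$ and $f_1(0)=-\alpha_1/2$. It is a gradient system to fourth order if and only if
\begin{align}
 \beta \equiv d_1+2d_2+\frac{\alpha_1(b_1+2b_2)}{\gamma}
 +\frac{\alpha_1^2\alpha_2}{\gamma^2}=0. \label{beta}
\end{align}
In that case it suffices to add $\eps^3(f_3\s_3+f_4K\s_2)$ to the integrand in \eqref{F3}.

(c) If $N\geq3$ and $\beta\neq0$, there are a flat torus, a smooth family of embedded fronts $\Sigma_\eps$ in it and a vector $\vec U\neq0$ such that
\begin{align}
 c=\eps^3\,\vec U\cdot\vec n+O(\eps^4) \quad\text{on } \Sigma_\eps. \label{drift}
\end{align}
If the series \eqref{law} terminates and contains no derivatives of the curvature, then for small $\eps\neq0$ the front $\Sigma_\eps$ can be chosen to translate rigidly at an exactly constant non-zero velocity. No continuous functional, local or not, is then a strict Lyapunov function.

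\textit{Proof. }
Dividing the law by $\gamma$ divides $\beta$ by $\gamma$, so we may set $\gamma=1$. We first construct $F$ and $M$, and then the drifting front.

In a first step, let $N=2$. Each $c_k$ is a polynomial in $K$ and its arc length derivatives, with an even number of derivatives in every monomial. For constant $K$, the equation $c=0$ has a unique formal solution $K=f_0=c_0+O(\eps)$. Put $\nu=f_0-K$, which equals $-\de F/\de\xi$ for the potential \eqref{F2}. Written in terms of $\nu$, the law has no constant term. Its linear part is $L\nu$, where $L=1+O(\eps)$ has constant coefficients and only even derivatives, and is therefore symmetric.

All other monomials are $O(\eps)$ and have the form $g\,\nu^{(i)}\nu^{(j)}$, with $g$ a monomial in $\nu$ and its derivatives. For each of them, let $T(\phi,\psi)=\phi^{(i)}\psi^{(j)}+\phi^{(j)}\psi^{(i)}$ and define an operator $M'$ by
\begin{align}
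 \int\phi M'\psi\,dS=\frac12\int g\,\big[&\phi\,T(\psi,\nu)+\psi\,T(\phi,\nu)\nn\\
 &-\nu\,T(\phi,\psi)\big]\,dS. \label{koszul}
\end{align}
This is the Christoffel-type combination that is also used in \cite{Brooks:2022}. Integration by parts shows that $M'$ is a differential operator with local coefficients, and it is clearly symmetric. For $\psi=\nu$ the last two terms cancel, whence $M'\nu=g\,\nu^{(i)}\nu^{(j)}$. Adding all $M'$ to $L$ proves (a).

Secondly, let $N\geq3$ and $\mu=c_0-K$. We use the standard variations \cite{Reilly:1973}
\begin{gather}
 \frac{\de V}{\de\xi}=1,\qquad
 \frac{\de}{\de\xi}\int\s_k\,dS=(k+1)\s_{k+1}, \label{reilly}\\
 \de\mu=J\xi,\qquad J=\DD^2+K^2-2\s_2, \nn\\
 \de(\s_2\,dS)=\left(3\s_3\xi-P^{AB}\DD_A\DD_B\xi\right)dS. \nn
\end{gather}
Here $J$ is the Jacobi operator, and $P^{AB}=Kh^{AB}-K^{AB}$ is divergence-free. Writing $G=-\de F/\de\xi=\mu+\eps G_2+\eps^2G_3+\cdots$, we have to solve
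\begin{align}
 c_2&=G_2+M_1\mu, \nn\\
 c_3-M_1G_2&=G_3+M_2\mu, \label{chain}\\
 c_4-M_1G_3-M_2G_2&=G_4+M_3\mu. \nn
\end{align}
Call a scalar admissible if it is a variational derivative plus a symmetric operator acting on $\mu$. By \eqref{reilly}, all $\s_k$ are admissible. So are all multiples of $\mu$ by a local scalar. Substituting $K=c_0-\mu$ shows that every $K^j\s_k$ is admissible, as is $\DD^2K=-\DD^2\mu$. This solves the first two equations with
\begin{align}
 G_2&=\alpha_1\s_2+\text{const}, \qquad M_1=-\alpha_2K+\text{const}, \nn\\
 G_3&\in\operatorname{span}\{1,\s_2,\s_3\}, \label{sol}\\
 M_2&=-b_2\DD^2-(b_1+\alpha_1\alpha_2)\s_2+p(K), \nn
\end{align}
where $p$ is a polynomial of degree at most two. By \eqref{reilly}, the potential has the form \eqref{F3}.

The remaining terms in \eqref{list} are admissible too, because
\begin{align}
 K\DD^2K&=-c_0\DD^2\mu+(\DD^2\mu)\,\mu, \nn\\
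 |\DD K|^2&=\DD_A(\mu\,\DD^A\mu)-(\DD^2\mu)\,\mu, \\
 K^{AB}\DD_A\DD_BK&=-\DD_A(K^{AB}\DD_B\mu)-|\DD K|^2. \nn
\end{align}
Moreover, \eqref{reilly} gives
\begin{align}
 \frac{\de}{\de\xi}\int\mu\s_2\,dS=J\s_2-\DD_A(P^{AB}\DD_B\mu)+3\s_3\mu.
\end{align}
Thus $J\s_2$ is admissible, and so is $\DD^2\s_2-2\s_2^2$. Up to admissible terms, the left-hand side of the last equation in \eqref{chain} is
\begin{align}
 \left[d_1+\alpha_1(b_1+\alpha_1\alpha_2)\right]\s_2^2+(d_2+\alpha_1b_2)\DD^2\s_2,
\end{align}
which therefore reduces to $\beta\s_2^2$. We have obtained the normal form
\begin{align}
 c=-M\frac{\de F}{\de\xi}+\eps^3\beta\,\s_2^2+O(\eps^4), \label{normal}
\end{align}
with $F$ as stated in (b). This proves the sufficiency of $\beta=0$.

Thirdly, we show that the last term in \eqref{normal} cannot be removed. It is enough to take $N=3$, since products with a flat torus then cover $N>3$. We need a closed embedded surface $\Sigma$, bounding a region in a flat torus, such that
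\begin{gather}
 K=c_0,\qquad \ker J=\operatorname{span}\{n_1,n_2,n_3\}, \nn\\
 \vec I\equiv\int_\Sigma\s_2^2\,\vec n\,dS\neq0, \label{need}
\end{gather}
with $n_1,n_2,n_3$ linearly independent. Such a surface is constructed in the last two steps. Since $J$ is elliptic and symmetric, the map
\begin{align}
 (\xi,\vec U)\mapsto J\xi-\vec U\cdot\vec n,\qquad \xi\perp\ker J, \label{iso}
\end{align}
is bijective onto the smooth functions on $\Sigma$. (This way of handling translations is standard; see \cite{Koiso:2018}.) The map \eqref{iso} is the linearization of the equation $c=\vec U_\eps\cdot\vec n$ for normal graphs over $\Sigma$. That equation can thus be solved uniquely, order by order in $\eps$.

On this solution, \eqref{normal} gives
\begin{align}
 -\frac{\de F}{\de\xi}=M^{-1}(\vec U_\eps\cdot\vec n)-\eps^3\beta\s_2^2+O(\eps^4),
\end{align}
with $M^{-1}=1+O(\eps)$ the formal inverse. Multiply by $\vec n$ and integrate. The left-hand side vanishes, because $F$ is invariant under translations. The matrix $\mathsf B=\int_\Sigma\vec n\otimes\vec n\,dS$ is positive definite, so
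\begin{align}
 \vec U_\eps=\eps^3\beta\,\mathsf B^{-1}\vec I+O(\eps^4). \label{U}
\end{align}
Truncating the series for the graph yields $\Sigma_\eps$ and \eqref{drift}, with the error bounded in every $C^k$ norm.

Suppose now that \eqref{gradsys} held to fourth order for some potential $\tilde F$ and mobility $\tilde M$. Along the translates $\Sigma_\eps+s\vec U$ we would have
\begin{align}
 \frac{d\tilde F}{ds}&=-\int(\vec U\cdot\vec n)\,\tilde M^{-1}c\,dS+O(\eps^4) \nn\\
 &=-\eps^3\,\vec U\cdot\mathsf B\vec U+O(\eps^4), \label{contra}
\end{align}
uniformly in $s$. This is impossible, as $\tilde F$ is bounded on the compact set of translates. Hence $\beta=0$ is necessary. Locality plays no role here. The same argument excludes any $C^1$ potential, with any inner product in place of $\int\phi\tilde M^{-1}\psi\,dS$ whose norm lies uniformly between multiples of the $L^2$ norm and a $C^k$ norm.

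If the law terminates and contains no derivatives of the curvature, then $c-\vec U_\eps\cdot\vec n$ is a smooth map from graphs of class $C^{2,1/2}$ to functions of class $C^{0,1/2}$. By Schauder theory, \eqref{iso} is an isomorphism in these spaces as well. The implicit function theorem gives an exact solution, which is smooth by elliptic regularity and has the expansion \eqref{U}. A uniform translation on a torus returns arbitrarily close to its starting point at arbitrarily late times, so no continuous functional can decrease strictly along it. This proves (b) and (c), given \eqref{need}.

Fourthly, we construct minimal surfaces with $\vec I\neq0$. They belong to the orthorhombic deformations of Schwarz' H surface that were found by Chen and Weber \cite{Chen:2021}; we derive the part of the family that we need. For $0<a<1$ and small real $q=(q_1,q_2,q_4)$, let
\begin{align}
 Q&=z^4+q_1z^3+q_2z^2-a^3z+q_4, \nn\\
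 Q^*&=z^4Q(1/z).
\end{align}
On the Riemann surface $w^2=QQ^*$, consider the Weierstrass representation
\begin{align}
 \vec X=\re\int\left(1-z^2,\ i(1+z^2),\ 2z\right)\frac{dz}{w}. \label{weier}
\end{align}
For $q=0$ this is the classical H surface \cite{Ejiri:2018,Chen:2021}. Its periods form a lattice, and it is embedded in the quotient torus, which it divides into two regions. The Gauss map is the inverse stereographic projection of $z$. With $z=re^{i\theta}$, the line element is $(1+r^2)|dz|/|w|$ and $\s_2=-4|w|^2/(1+r^2)^4$.

The involution $(z,w)\mapsto(1/\bar z,\bar w/\bar z^4)$ acts as a reflection in a horizontal plane. The part of the surface over $r\leq1$ is a torus with two holes. On its boundary $w=\pm z^2|Q|$, so the boundary curves close if
\begin{align}
 P_1\equiv\int_0^{2\pi}\frac{\cos\theta}{|Q(e^{i\theta})|}\,d\theta=0. \label{P1}
\end{align}
The homology of this part is generated by three loops around the segments that join the root of $Q$ near $0$ to the roots near $a$, $a\omega$ and $a\bar\omega$, where $\omega=e^{2\pi i/3}$. On the first segment $z\,dz/w$ is imaginary, and the other two are complex conjugates. All three vertical periods therefore vanish if
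\begin{align}
 P_2\equiv\re\oint\frac{z\,dz}{w}=0 \label{P2}
\end{align}
for the second loop. Under \eqref{P1} and \eqref{P2}, the periods of the whole surface are generated by three vectors. Two are horizontal and come from the torus with holes. The third is vertical and comes from a path between the two boundary curves followed by its mirror image. For small $q$ these vectors still span a lattice, and the surface remains embedded and separating.

Both conditions hold at $q=0$, by the threefold symmetry. Let $\dd_k$ denote $\dd/\dd q_k$ at $q=0$, and put $\tau=a^3$. Expanding
\begin{align}
 \dd_kP_1=-\int_0^{2\pi}\frac{\cos\theta}{|1-\tau e^{-3i\theta}|}
 \re\frac{e^{-ik\theta}}{1-\tau e^{-3i\theta}}\,d\theta
\end{align}
for small $a$ gives
\begin{gather}
 \dd_1P_1=-\pi+O(\tau),\qquad \dd_4P_1=O(\tau), \nn\\
 \dd_2P_1=-\pi\tau/2+O(\tau^2). \label{dP1}
\end{gather}
The substitution $z=a\zeta$ shows that $P_2$ is analytic in $a$ and the $q_k/a^k$ near zero, so $\dd_kP_2=O(a^{-k})$. With $y^2=\zeta^4-\zeta$, one has $d(\zeta/y)=-(y^{-1}+\frac32\zeta y^{-3})\,d\zeta$. Hence, as $a\to0$,
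\begin{align}
 a^4\dd_4P_2&\to-\frac12\re\oint\frac{\zeta\,d\zeta}{y^3}=\frac13\re\oint\frac{d\zeta}{y} \nn\\
 &=\pm\frac1{\sqrt3}\int_0^1\frac{dx}{\sqrt{x-x^4}}\neq0, \label{dP2}
\end{align}
where we put $\zeta=\omega x$. For each small $a$, the implicit function theorem thus solves \eqref{P1} and \eqref{P2} for $q_1$ and $q_4$ as functions of $q_2$. At $q_2=0$,
\begin{align}
 \frac{dq_1}{dq_2}=-\frac{\tau}{2}+O(a^5),\qquad \frac{dq_4}{dq_2}=O(a^2). \label{dq}
\end{align}

Adding the contributions of two sheets and two hemispheres, the first component of $\vec I$ is $\pm128\,\II$, with
\begin{align}
 \II=\int_0^1\!\!\int_0^{2\pi}|QQ^*|\,\frac{r^2\cos\theta}{(1+r^2)^7}\,d\theta\,dr. \label{I}
\end{align}
At $q=0$ it vanishes by symmetry. Since $|QQ^*|$ is Lipschitz in $q$, we may differentiate under the integral, using
\begin{align}
 D_k\equiv\dd_k|QQ^*|={}&r^4|1-\tau z^{-3}|\,|1-\tau z^3| \nn\\
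 &\times\re\left(\frac{z^{-k}}{1-\tau z^{-3}}+\frac{z^k}{1-\tau z^3}\right).
\end{align}
At $\tau=0$ this equals $D_k^0=r^4(r^k+r^{-k})\cos k\theta$, which contributes to \eqref{I} only for $k=1$. The inequality $|u/|u|-1|\leq2\min(1,|u-1|)$ gives
\begin{align}
 |D_k-D_k^0|\leq C\tau+2r^{4-k}\min(1,\tau r^{-3}), \label{dom}
\end{align}
with $C$ a constant. Furthermore, at $\tau=0$,
\begin{align}
 \dd_\tau D_2={}&-r^4(r^2+r^{-2})(r^3+r^{-3})\cos2\theta\cos3\theta \nn\\
 &+r^4(r^5+r^{-5})\cos5\theta.
\end{align}
Write $dm=r^6(1+r^2)^{-7}dr$ on $0<r<1$. From \eqref{dom}, and by dominated convergence for $k=2$, we find
\begin{align}
 \dd_1\II&=\pi\int(r+r^{-1})\,dm+O(\tau), \nn\\
 \dd_2\II&=-\frac{\pi\tau}{2}\int(r^2+r^{-2})(r^3+r^{-3})\,dm+o(\tau), \nn\\
 \dd_4\II&=O(\tau|\ln\tau|).
\end{align}
Together with \eqref{dq}, this yields
\begin{align}
 \frac{d\II}{dq_2}=-\frac{\pi\tau}{2}\int\big[&(r^2+r^{-2})(r^3+r^{-3}) \nn\\
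 &+r+r^{-1}\big]\,dm+o(\tau).
\end{align}
The integrand is positive. So for every small $a$, we have $\vec I\neq0$ when $q_2\neq0$ is small enough.

In the last step, we arrange the other two conditions in \eqref{need}. Numerically, the H surface has extra Jacobi fields only at $a\approx0.497$ and $a\approx0.715$ \cite{Ejiri:2018}. We need less, and give an argument that does not rely on numerics.

On a minimal surface, $J\xi=0$ is equivalent to $(\Delta+2)\xi=0$, where $\Delta$ is the Laplacian of the unit sphere pulled back by the Gauss map \cite{Montiel:1991}. Split $\xi$ into even and odd parts under $w\mapsto-w$. Even solutions descend to the sphere and are spanned by $n_1,n_2,n_3$. Suppose that odd solutions existed for a sequence $a\to1$, normalized in $L^2$ of the pulled-back metric. Their Dirichlet integrals equal $2$. The functions $|\xi|$ are then bounded in $H^1$ of the sphere, and hence precompact in $L^2$.

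Away from the three shrinking segments between $a\omega^j$ and $\omega^j/a$, the surface is the double cover of the sphere branched at the two poles. By elliptic regularity, a subsequence converges there to a non-zero odd solution of finite energy. Its singularities over the points $\omega^j$ are removable. But separation of variables shows that the odd eigenvalues of $-\Delta$ on this cover are $l(l+1)$ with $l=\frac12,\frac32,\ldots$, and none of these equals $2$. Hence $\dim\ker J=3$ for $a$ near $1$.

As $J$ is an analytic family of elliptic operators on the interval $0<a<1$, its kernel exceeds this minimal dimension only on a discrete set \cite{Kato:1966}. We fix a small $a$ outside that set, and then a small $q_2\neq0$. The kernel cannot grow under small perturbations, so \eqref{need} holds for $c_0=0$.

For small $k$ of either sign, \eqref{iso} and the implicit function theorem give a nearby surface with $K=k-\vec U\cdot\vec n$. On any closed boundary, $\int K\vec n\,dS=\int\vec n\,dS=0$, which forces $\vec U=0$. The last two conditions in \eqref{need} persist, and a dilation turns $k$ into any prescribed $c_0$ of the same sign. This completes the proof.

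As a corollary, each formal gradient structure can be made exact without changing the law to the order $m$ considered. Truncate $F$, and truncate the binomial series for $(2M-1)^{1/2}$ to a symmetric differential operator $B$. The mobility $(1+B^2)/2$ then equals $M$ up to $O(\eps^m)$, and smooth solutions of the resulting law satisfy
\begin{align}
 \frac{dF}{dt}\leq-\frac12\int\left(\frac{\de F}{\de\xi}\right)^2dS. \label{decrease}
\end{align}

\textit{Discussion. }
Below fourth order, the fronts of a non-equilibrium medium behave as if they had a free energy. In three dimensions, $\int\s_2\,dS$ is constant by the Gauss-Bonnet theorem. The only relevant addition to \eqref{F1} is then the integrated mean curvature, which is familiar from Tolman's correction to the surface tension of droplets \cite{Tolman:1949}. All other corrections shift $c_0$ or enter the mobility.

The non-linear terms in \eqref{beta} can be checked on a simple example. If the motion $c=-K$ is recorded on a parallel surface at distance $\eps$, it becomes $c=-\sum_k\eps^{k-1}\tr\mathbf K^k$, with $\mathbf K$ the curvature matrix. Then $\alpha_1=2$, $\alpha_2=-1$, $b_1=3$, $d_1=-2$ and $b_2=d_2=0$, so that $\beta=0$ as it should. One also has $\beta=0$ when a symmetry of the medium exchanges the two sides of the front. Indeed, $c$ is then odd in $K_{AB}$, which removes all terms of even weight.

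It remains to be seen that $\beta\neq0$ occurs in an actual medium. Spontaneous drift is a known signature of non-variational dynamics \cite{Coullet:1990}, but here it must arise from the shape of the front alone. Consider the reaction-diffusion system with equal diffusion coefficients
\begin{align}
 \dot u&=\nabla^2u+R,\qquad R=2u(1-u^2)+(v-u^2)^2, \nn\\
 \dot v&=\nabla^2v+2uR-2(1-u^2)^2-(v-u^2). \label{rde}
\end{align}
In terms of $\chi=v-u^2$, it reads
\begin{align}
 \dot u&=\nabla^2u+2u(1-u^2)+\chi^2, \nn\\
 \dot\chi&=\nabla^2\chi-\chi+2\left[|\nabla u|^2-(1-u^2)^2\right]. \label{rde2}
\end{align}
There is a planar front $u=\phi(\rho)=-\tanh\rho$, $\chi=0$, with $\rho$ the signed distance to the front. It is spectrally stable, since the linearization is triangular with the Allen-Cahn operator and $\nabla^2-1$ on the diagonal.

We derive its law \eqref{law} by the usual formal solvability expansion, for a level set $u=0$ with curvature $\eps K_{AB}$ and speed $\eps c$. Put $\Theta=K_{AB}K^{AB}$. The normal part of the Laplacian is $\dd_\rho^2+(\eps K-\eps^2\rho\Theta+\cdots)\dd_\rho$. The first two orders give $c_0=0$, $\gamma=1$ and $u=\phi+\eps^2\Theta W(\rho)+O(\eps^3)$, where $W''+(2-6\phi^2)W=\rho\phi'$. The bracket in \eqref{rde2} is then $2\eps^2\Theta(\phi'W'-\phi''W)+O(\eps^3)$, and $(\phi'W'-\phi''W)'=\rho\phi'^2$. Therefore $\chi=\eps^2\Theta Y(\rho)+O(\eps^3)$, with
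\begin{align}
 Y-Y''=-4\int_\rho^\infty s\,\phi'(s)^2\,ds<0.
\end{align}
The coupling $\chi^2$ thus first acts at order $\eps^4$. Without it, the symmetry $u\mapsto-u$ gives $c_2=c_4=0$. Projecting $\chi^2$ onto $\phi'$, we obtain $c_2=0$ and
\begin{align}
 c_4=\eta\,\Theta^2,\qquad
 \eta=\frac{\int Y^2|\phi'|\,d\rho}{\int\phi'^2\,d\rho}>0.
\end{align}
Since $\Theta=K^2-2\s_2$, this system has $\beta=4\eta>0$. Its front law is a gradient system to all orders in the plane, but only to third order in space.

Our theorem concerns the geometric law \eqref{law}, and we make no claim about the convergence of that expansion. We have not classified the orders beyond the fourth for $N\geq3$ and $\beta=0$. Unlike \cite{Dierckx:2015}, we have also left out obstacles and spatially varying anisotropy, which bring correction terms of their own.

In summary, the variational principle for wave fronts survives all curvature corrections in the plane, and all corrections up to third order in higher dimensions. At fourth order, a single number decides whether the fronts still descend a potential or can propel themselves indefinitely through a periodic medium.

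\end{document}
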